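\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BCR}{\mathcal{BCR}}
\newcommand{\HYP}{\mathcal{HYP}}
\newcommand{\STP}{\mathrm{STP}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Ebi}{E_{\leftrightarrow}}
\newcommand{\ee}{\mathbf{e}}

\title{Overlapping shortest paths give a short proof of the\\ $6/5$ gap for the bidirected cut relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{bidirected cut relaxation} ($\BCR$) of the Steiner tree problem can be tightened by degree constraints at the Steiner vertices. Vicari proved that, with $k$ required vertices, the worst case ratio between the two optimum values is at least $\frac{6(k-1)}{5(k-1)+1}$. In particular, the integrality gap of $\BCR$ is at least $\frac65$.

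We give a short, self-contained proof of this theorem for every $k$. We keep Vicari's instances but replace the root by a probability distribution on the vertices. A cheap fractional solution then consists of explicit shortest paths, and its cost is bounded by counting arcs in which two of the paths overlap.

\medskip\noindent\textbf{Keywords:} Steiner tree, bidirected cut relaxation, integrality gap
\end{abstract}

\section{Introduction}

An instance $(G,R,c)$ of the \emph{Steiner Tree Problem in Graphs} ($\STP$) consists of a connected undirected graph $G=(V,E)$, \emph{required} vertices $R\subseteq V$ and costs $c:E\to\mathbb{R}_{\ge0}$. It asks for a cheapest tree in $G$ that contains all of $R$.

Three LP-relaxations concern us. The first is the \emph{bidirected cut relaxation} $\BCR$ \cite{Won84}. Koch and Martin \cite{KM98} added a degree constraint at each non-required vertex, which gives $\BCR^+$. The third is the \emph{hypergraphic relaxation} $\HYP$, on which the $(\ln 4+\varepsilon)$-approximation of Byrka et al.\ \cite{BGRS13} is built. Their values are ordered as follows, where the middle inequality is due to Polzin and Vahdati Daneshmand \cite{PD03}. We recall the definitions and the easy proof in Section~\ref{sec:lps}.

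\begin{theorem}\label{thm:chain}
Every instance $I$ satisfies $\opt_{\BCR}(I)\le\opt_{\BCR^+}(I)\le\opt_{\HYP}(I)\le\opt_{\STP}(I)$.
\end{theorem}

The integrality gap of $\BCR$ is not known. Byrka, Grandoni and Traub \cite{BGT24} showed that it is below $2$, and Paschmanns and Traub \cite{PT26} lowered the upper bound to $1.898$. Lower bounds of $\frac87$ and $\frac{36}{31}$ are due to Goemans \cite[Exercise 22.11]{Vaz01} and to Byrka et al.\ \cite{BGRS13}. Vicari \cite{Vic20} reached $\frac65$ with instances suggested by the simplex embeddings of Chakrabarty, Devanur and Vazirani \cite{CDV11}. On these instances the whole loss already occurs in the first inequality of Theorem~\ref{thm:chain}.

\subsection{Our contributions}

We give a simpler proof of Vicari's theorem, which we state in the notation of \cite{Vic20}.

\begin{definition}
For a relaxation $\mathcal L$ of a minimization problem $\mathcal P$, let $\gap_{\mathcal L,\mathcal P}$ be the supremum of $\opt_{\mathcal P}(I)/\opt_{\mathcal L}(I)$ over all instances $I$ with $\opt_{\mathcal L}(I)>0$. A subscript $\le k$ means that only instances with $|R|\le k$ are admitted.
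\end{definition}

\begin{theorem}[Vicari \cite{Vic20}]\label{thm:main}
For every $k\ge2$,
\[
\gap_{\BCR_{\le k},\STP_{\le k}}\ \ge\ \gap_{\BCR_{\le k},\HYP_{\le k}}\ \ge\ \gap_{\BCR_{\le k},\BCR^+_{\le k}}\ \ge\ \frac{6(k-1)}{5(k-1)+1}.
\]
Hence, without a bound on $|R|$, all three gaps are at least $\frac65$.
\end{theorem}

The only earlier proof we know is the original one. It passes to a formulation of $\BCR$ with vertex balances, and it bounds $\BCR^+$ by the duality theorem of \cite{CDV11}. Most of its work goes into a cheap solution of $\BCR$ \cite[Sec.~3.3]{Vic20}. The graph is truncated and its required vertices are split. Balances are then prescribed level by level and met by flows on paths and by perfect matchings in hexagonal grids. The cost is evaluated with three lemmas on lattice points.

Our proof needs none of these steps. It has three parts.
\begin{itemize}
\item Reversing one flow shows that the root of $\BCR$ may be replaced by any probability distribution on the vertices (Lemma~\ref{lem:root}).
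\item A family of disjoint cuts bounds $\BCR^+$ from below (Lemma~\ref{lem:lower}).
\item Shortest paths from a random start to all required vertices have total length equal to that lower bound. Every arc shared by paths to different required vertices is therefore a saving for $\BCR$, and we list enough such arcs (Lemma~\ref{lem:upper}).
\end{itemize}

The instances and the value of the solution are Vicari's, and we found the paths by reorganizing the flows of \cite{Vic20}. Reversing a flow is the standard way to move the root between required vertices; see \cite{GM93}, \cite[App.~D]{GORZ12} and \cite[Sec.~2.3]{Vic20}. Lemma~\ref{lem:lower} is a special case of the bound in \cite{CDV11}, proved directly. Flows that share capacity between the corners of a simplex and the opposite faces were used for Multiway Cut by Brakensiek, Huang, Potechin and Zwick \cite{BHPZ26}. What we add is the description by paths from a distributed root, which removes the need to verify any vertex balance.

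Section~\ref{sec:relax} treats the relaxations, and Sections~\ref{sec:instances} and~\ref{sec:paths} prove Theorem~\ref{thm:main}. Section~\ref{sec:mc}, which is not needed for that proof, shows that the flows of \cite{BHPZ26} also give gaps for $\BCR$.

\subsection{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and $f(A)=\sum_{a\in A}f(a)$, and $\ee_i$ is the $i$-th unit vector. Each edge $\{v,w\}$ gives two \emph{arcs} $(v,w)$ and $(w,v)$, both with the cost of the edge. The set of all arcs is $\Ebi$. The arcs leaving and entering $X\subseteq V$ form the sets $\delta^+(X)$ and $\delta^-(X)$.

Let $\mu$ be a probability distribution on $V$ and let $t\in V$. A \emph{flow from $\mu$ to $t$} is a function $g:\Ebi\to\mathbb{R}_{\ge0}$ such that, for all $X\subseteq V$,
\begin{equation}\label{eq:flow}
g(\delta^+(X))-g(\delta^-(X))=
\begin{cases}
\mu(X)&\text{if }t\notin X,\\
\mu(X)-1&\text{if }t\in X.
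\end{cases}
\end{equation}
If a random directed path ends in $t$ and its first vertex has distribution $\mu$, then its expected incidence vector is such a flow.

\section{Bidirected relaxations with a fixed or a distributed root}\label{sec:relax}

Throughout this section we fix an instance $I=(G,R,c)$ and a root $r\in R$. All bounds in this paper hold for every choice of $r$.

\subsection{The three relaxations}\label{sec:lps}

The relaxation $\BCR$ minimizes $\sum_{e\in\Ebi}c(e)f(e)$ over all $f:\Ebi\to\mathbb{R}_{\ge0}$ with
\begin{equation}\label{eq:cut}
f(\delta^+(X))\ge1\qquad\text{for all }X\subseteq V\text{ with }r\in X\text{ and }R\not\subseteq X.
\end{equation}
The relaxation $\BCR^+$ has in addition the \emph{Steiner vertex degree constraints}
\begin{equation}\label{eq:degree}
f(\delta^+(v))\ge f(\delta^-(v))\qquad\text{for all }v\in V\setminus R.
\end{equation}

A \emph{directed component} is a tree in $G$ with at least one edge, whose required vertices are exactly its leaves, and which is directed away from one leaf, its \emph{source}. The relaxation $\HYP$ assigns weights $\lambda_K\ge0$ to the directed components $K$ and minimizes $\sum_K\lambda_K\,c(E(K))$. For each set $X$ as in \eqref{eq:cut}, the components with source in $X$ and some leaf outside $X$ must have total weight at least $1$.

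\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Every solution of $\BCR^+$ is one of $\BCR$. A solution $\lambda$ of $\HYP$ gives the function $f(e)=\sum_{K:\,e\in E(K)}\lambda_K$ of equal cost. It satisfies \eqref{eq:cut}, because each component counted for $X$ has an arc leaving $X$. It satisfies \eqref{eq:degree}, because a non-required vertex of a component has one entering arc and at least one leaving arc. Finally, a Steiner tree without non-required leaves becomes a solution of $\HYP$ when it is directed away from $r$ and split at its required vertices.
\end{proof}

\subsection{Distributing the root}

\begin{lemma}\label{lem:root}
Let $\mu$ be a probability distribution on $V$, and for every $t\in R$ let $g_t$ be a flow from $\mu$ to $t$. Then
\[
\opt_{\BCR}(I)\le\sum_{e\in\Ebi}c(e)\cdot\max_{t\in R}g_t(e).
\]
\end{lemma}

\begin{proof}
Let $h(e)=\max_{t\in R}g_t(e)$ and reverse the flow $g_r$ inside $h$:
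\[
f(v,w):=h(v,w)-g_r(v,w)+g_r(w,v).
\]
Then $f$ is non-negative and has the same cost as $h$. Let $r\in X$ and $t\in R\setminus X$. Equation \eqref{eq:flow} for $g_t$ gives $h(\delta^+(X))\ge g_t(\delta^+(X))\ge\mu(X)$. Equation \eqref{eq:flow} for $g_r$ then gives
\[
f(\delta^+(X))=h(\delta^+(X))+1-\mu(X)\ge1.\qedhere
\]
\end{proof}

\section{Overlapping paths in simplex based instances}

\subsection{The instances}\label{sec:instances}

\begin{definition}
For integers $k\ge2$ and $s\ge1$, let $L$ and $U$ be the sets of vectors in $\mathbb{Z}_{\ge0}^k$ with coordinate sum $s$ and $s+1$, respectively. The instance $I_{k,s}$ has vertex set $L\cup U$ and an edge $\{x,x+\ee_i\}$ of cost $1$ for all $x\in L$ and $i\in[k]$. Its required vertices are $r_i=s\ee_i$ for $i\in[k]$.
\end{definition}

Apart from the $k$ pendant vertices $(s+1)\ee_i$, which play no role, this is the instance $\mathrm{SI}_{k-1,s}$ of \cite{Vic20}.

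\begin{lemma}\label{lem:lower}
$\opt_{\BCR^+}(I_{k,s})\ge 2s(k-1)$.
\end{lemma}

\begin{proof}
Let $f$ satisfy \eqref{eq:cut} and \eqref{eq:degree}. For each $i$ with $r_i\ne r$ and each $\ell\in[s]$, the set $\{v:v_i<\ell\}$ contains $r$ but not $r_i$. An arc leaving this set goes from $L$ to $U$ and raises coordinate $i$ from $\ell-1$ to $\ell$. So these $s(k-1)$ cuts are disjoint subsets of $\delta^-(U)$, and $f(\delta^-(U))\ge s(k-1)$. No vertex of $U$ is required, so summing \eqref{eq:degree} over $U$ gives $f(\delta^+(U))\ge f(\delta^-(U))$. The cost of $f$ is $f(\delta^-(U))+f(\delta^+(U))\ge2s(k-1)$.
\end{proof}

\subsection{A lower bound on the gap by counting shared arcs}\label{sec:paths}

Let $x\in L$ with $x_j\ge1$, and let $a\ne j$. A \emph{move from $j$ to $a$} is the path
\[
x\ \longrightarrow\ x+\ee_a\ \longrightarrow\ x+\ee_a-\ee_j,
\]
which transfers one unit from coordinate $j$ to coordinate $a$. If a move from $j$ ends in $z$, then its second arc is $(z+\ee_j,z)$, whatever $a$ is. This is how paths to different required vertices will overlap.

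\begin{lemma}\label{lem:upper}
If $s=3n+1$ for an integer $n\ge1$, then $\opt_{\BCR}(I_{k,s})\le 2s(k-1)-n(k-2)$.
\end{lemma}

\begin{proof}
A \emph{start} is a triple $(i,j,p)$ with distinct $i,j\in[k]$ and $p\in\{n+1,\dots,2n\}$. It is located at the vertex $p\ee_i+(s-p)\ee_j$. There are $N=k(k-1)n$ starts. We connect each start to each required vertex $r_a$ by a path in three phases:
\begin{enumerate}
\item $n$ moves from $j$ to $a$,
\item $p$ moves from $i$ to $a$,
\item $s-p-n$ moves from $j$ to $a$.
\end{enumerate}
A phase that would move from $a$ to $a$ is skipped. The path has $s-p$ moves if $a=i$, it has $p$ moves if $a=j$, and it has $s$ moves otherwise. Hence the $k$ paths of one start have total length $2s(k-1)$.

Choose a start uniformly at random. Let $\mu$ be the distribution of its location, and let $g_a(e)$ be the probability that its path to $r_a$ contains the arc $e$. Then $g_a$ is a flow from $\mu$ to $r_a$, and
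\begin{equation}\label{eq:total}
\sum_{e\in\Ebi}\ \sum_{a\in[k]}g_a(e)=2s(k-1).
\end{equation}

Now take distinct $a,b,j\in[k]$ and integers $1\le\alpha\le n<\beta\le2n$, and put
\[
z=\alpha\ee_a+\beta\ee_b+(s-\alpha-\beta)\ee_j\in L.
\]
The arc $(z+\ee_j,z)$ lies on a path to $r_a$ and on a path to $r_b$:
\begin{itemize}
\item Consider the path from the start $(b,j,\beta)$ to $r_a$. Move number $\alpha$ of its first phase is a move from $j$ that ends in $z$.
\item Let $p=s-n-\alpha\in\{n+1,\dots,2n\}$, and consider the path from the start $(j,a,p)$ to $r_b$. It begins at $(n+\alpha)\ee_a+p\ee_j$, and its first phase ends at $\alpha\ee_a+n\ee_b+p\ee_j$. Move number $\beta-n$ of its second phase is a move from $j$ that ends in $z$.
\end{itemize}
On this arc, $g_a$ and $g_b$ are both at least $1/N$. So the maximum of $g_1,\dots,g_k$ on it is at most their sum minus $1/N$.

The arc determines $j$ and $z$. It also determines $a$ and $b$, which index the other two non-zero coordinates of $z$ and satisfy $z_a\le n<z_b$. We have therefore found $k(k-1)(k-2)n^2=Nn(k-2)$ different arcs. With \eqref{eq:total} we obtain
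\[
\sum_{e\in\Ebi}\max_{a\in[k]}g_a(e)\le 2s(k-1)-n(k-2),
\]
and Lemma~\ref{lem:root} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:chain} gives the first two inequalities. For the third, apply Lemmas~\ref{lem:lower} and~\ref{lem:upper} with $s=3n+1$. As $n/s\to\frac13$,
\[
\gap_{\BCR_{\le k},\BCR^+_{\le k}}
\ge\lim_{n\to\infty}\frac{2s(k-1)}{2s(k-1)-n(k-2)}
=\frac{6(k-1)}{6(k-1)-(k-2)}
=\frac{6(k-1)}{5(k-1)+1}.\qedhere
\]
\end{proof}

\paragraph{Example.}
Let $k=3$ and $n=1$, and write vertices as strings of digits. For $(a,b,j)=(1,2,3)$ we have $z=121$, and the two paths in the proof are
\begin{align*}
&022\to\mathbf{122}\to\mathbf{121}\to221\to211\to311\to301\to401\to400,\\
&202\to212\to112\to\mathbf{122}\to\mathbf{121}\to131\to130\to140\to040.
\end{align*}
They enter the vertex $122$ on two arcs and leave it on one. The degree constraints \eqref{eq:degree} prevent exactly this kind of saving.

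\subsection{Relation to the Flow LP for the Multiway Cut Problem}\label{sec:mc}

The ratio in Theorem~\ref{thm:main} equals the lower bound of Angelidakis, Makarychev and Manurangsi \cite{AMM17} on the integrality gap of the C\u{a}linescu--Karloff--Rabani relaxation for Multiway Cut. For $k=3$, the two problems are linked by planar duality in \cite[Sec.~3.4]{Vic20}. The Multiway Cut bound was recently improved by flow arguments \cite{BHPZ26,CM26}, and Lemma~\ref{lem:root} lets us use the flows of \cite{BHPZ26} for $\BCR$.

Consider $I_{m,s}$. For each $a\in[m]$, let $g_a$ be the expected incidence vector of a random path $P_a$ that starts in $\{x\in L:x_a=0\}$ and reaches $r_a$ by $s$ moves to $a$. Let $q_{m,s}$ be the least possible value of $\sum_{e\in\delta^+(U)}\max_a g_a(e)$. Up to reversing the arcs and rescaling the simplex, this is the \emph{Flow LP} of \cite{BHPZ26}.

\begin{proposition}\label{prop:flowlp}
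For all $m\ge2$ and $s\ge1$ we have $\gap_{\BCR,\BCR^+}\ge\dfrac{2ms}{ms+q_{m,s}}$.
\end{proposition}

\begin{proof}
Take optimal random paths $P_1,\dots,P_m$. Each has $s$ arcs in $\delta^-(U)$, so $h=\max_a g_a$ has cost at most $ms+q_{m,s}$. For $k\ge m$, an injection $\varphi:[m]\to[k]$ embeds $I_{m,s}$ into $I_{k,s}$ by renaming coordinates. Choose $\varphi$ and $a\in[m]$ uniformly, independently of each other and of the paths. Let $\mu$ be the distribution of the first vertex of $\varphi(P_a)$.

For $i\in[k]$, let $g_i'$ be the expected incidence vector of $\varphi(P_a)$ given $\varphi(a)=i$. This event has probability $1/k$, and for fixed $\varphi$ it holds for at most one of the $m$ values of $a$. Thus $g_i'\le\frac km\,\mathbb{E}[\varphi(h)]$ for all $i$, and $\max_i g_i'$ has cost at most $\frac km(ms+q_{m,s})$.

The first vertex of $\varphi(P_a)$ depends on $\varphi$ only through its restriction to $[m]\setminus\{a\}$. So its distribution given $\varphi(a)=i$ equals its distribution given $i\notin\varphi([m]\setminus\{a\})$. The latter event has probability $1-\varepsilon$, where $\varepsilon=(m-1)/k$. Hence $(1-\varepsilon)g_i'$ carries all of $\mu$ to $r_i$ except for mass $\varepsilon$, which we send along paths of length at most $2s$. Lemma~\ref{lem:root} yields
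\[
\opt_{\BCR}(I_{k,s})\le\frac km\,(ms+q_{m,s})+2s(m-1).
\]
Compare this with Lemma~\ref{lem:lower} and let $k\to\infty$.
\end{proof}

\section{Final remarks}

The paths of Lemma~\ref{lem:upper} only visit vertices with at most three non-zero coordinates. The computations in \cite[Sec.~4]{Vic20} indicate that larger supports give larger gaps, and Proposition~\ref{prop:flowlp} offers a way to exploit them. Brakensiek et al.\ \cite{BHPZ26} derive their Multiway Cut bound of $1.22232$ from the same expression $2ms/(ms+q_{m,s})$, with $m=4$ and $s\to\infty$. Granting that estimate from their preprint, which we have not re-verified, Proposition~\ref{prop:flowlp} raises the lower bound $\frac65$ to $1.22232$ for the gaps of $\BCR$ to $\BCR^+$, $\HYP$ and $\STP$. We do not know the supremum of these gaps over the instances $I_{k,s}$.

\end{document}
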